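\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ff}{\mathfrak f}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

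\title{Representation stability of all orders\\ for ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Miller and Wilson discovered secondary representation stability for ordered configuration spaces and asked whether it is followed by stability of third and higher order. We show that it is, for every noncompact oriented surface of finite type, once the earlier stabilization maps are factored out in the derived sense. For each $d\geq 2$, what remains of the homology in characteristic zero is finitely presented along every line of slope $(d-1)/d$, under the operation of adding $d$ orbiting points. The same holds for pure mapping class groups, and a filtered version holds in every dimension with no connectivity hypothesis. The proof does not require the relevant twisted commutative algebras to be Noetherian. Instead, we show that a nonzero intersection pairing confines the modules in question to tensors of bounded rank.

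\tableofcontents

\section{Introduction}

Church--Ellenberg--Farb \cite{CEF} proved that the homology of the ordered configuration spaces of a noncompact manifold stabilizes under adding a point. Miller--Wilson \cite{MW} proved that, for surfaces, the classes which do not come from this operation stabilize under adding an orbiting pair. They proposed that these are the first two terms of an infinite sequence of stability theorems. This paper proves such a sequence.

Throughout, $M$ is the interior of a compact connected oriented smooth $n$-manifold with nonempty boundary, and $n\geq2$. Homology has complex coefficients.

\subsection{Stability for configuration spaces}

Write $F_k(M)$ for the space of ordered $k$-tuples of distinct points of $M$. The top homology group
\[ L_d:=H_{(n-1)(d-1)}(F_d(\R^n)) \]
is spanned by classes in which $d$ points orbit one another. Inserting such a system near the boundary of $M$ gives a map
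\[ t_d\colon L_d\otimes H_j(F_k(M))\longrightarrow H_{j+(n-1)(d-1)}(F_{k+d}(M)). \]
Representation stability concerns $t_1$, and secondary representation stability concerns $t_2$.

To study $t_d$ one must first remove the effect of $t_1,\dots,t_{d-1}$. In homological stability, this is done by passing to relative homology \cite{GKRW} and then to iterated mapping cones \cite{RW}. We use the analogous construction. In Section~\ref{secStab} we define a chain complex $\bQ[d](M)$, the derived quotient of the chains on the spaces $F_k(M)$ by $t_1,\dots,t_{d-1}$. Its part $\bQ[d](M)_k$ on $k$ points carries an action of the symmetric group $\fS_k$, and $t_d$ acts on its homology.

\begin{theorem}\label{decat}
Let $M$ be a surface and let $d\geq2$. There is a function $r(k)$ tending to infinity such that, for $j\leq\frac{d-1}{d}k+r(k)$,
\[ \C[\fS_k]\cdot t_d\Big(L_d\otimes H_{j-d+1}(\bQ[d](M))_{k-d}\Big)=H_j(\bQ[d](M))_k. \]
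\end{theorem}

For $d=2$ this is the theorem of Miller--Wilson \cite[Theorem 1.2]{MW} for oriented surfaces. In positive genus, every case $d\geq3$ is new.

\subsection{Categorical reformulation}

\subsubsection*{Derived generators}

By work of Cohen \cite{CLM}, the homology of the spaces $F_k(\R^n)$ is the free twisted graded-commutative algebra $\fL=\Sym(L_1\oplus L_2\oplus\cdots)$. Put
\[ \fL_d=\Sym(L_d),\qquad \fL_{<d}=\Sym(L_1\oplus\dots\oplus L_{d-1}). \]
Modules over $\fL_1$ are FI-modules. For $n=2$, modules over $\fL_2$ are the $\mathrm{FIM}^+$-modules of \cite{MW}. The chains $\bC(M)$ on the configuration spaces of $M$ form a differential graded $\fL$-module, and
\[ \bQ[d](M)=\C\Lotimes_{\fL_{<d}}\bC(M). \]
Thus $\bQ[1](M)=\bC(M)$, and $\bQ[d+1](M)$ is the complex of derived $\fL_d$-module generators of $\bQ[d](M)$. The homology of $\bQ[d](M)$ is the direct sum of the $\fL_d$-modules
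\[ \D[d]^M_i(k):=H_j(\bQ[d](M))_k,\qquad i=dj-(n-1)(d-1)k. \]
We call $i$ the \emph{row}.

Miller--Wilson define modules $\W[d]^M_i$ by the same formula, using the ordinary quotient of $H_*(F(M))$ in place of the derived one \cite[Definition 3.30]{MW}. The edge map of the spectral sequence
\[ \Tor^{\fL_{<d}}_*\big(\C,H_*(F(M))\big)\Longrightarrow H_*(\bQ[d](M)) \]
is a homomorphism $\W[d]_i^M\to\D[d]^M_i$. It is an isomorphism whenever $H_*(F(M))$ is free over $\fL_{<d}$. This is always so for $d=2$ \cite[Section 6.4]{CEF}.

\subsubsection*{Stability of all orders}

An $\fL_d$-module has \emph{type $\FP$} if it has a resolution by finitely generated free modules. The hypothesis of our main theorem is the homological form of the connectivity hypothesis in \cite[Conjecture 3.31]{MW}. It is vacuous for surfaces.

\begin{theorem}\label{main}
Let $d\geq2$, and suppose that $\widetilde H_a(M)=0$ for $a\leq (n-1)(d-1)/d$. Then $\D[d]^M_i$ vanishes for $i<0$, and for every $i$ it is an $\fL_d$-module of type $\FP$. In particular, it is finitely presented.
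\end{theorem}

It follows that each row is eventually determined by its earlier terms.

\begin{corollary}\label{central}
In the situation of Theorem~\ref{main}, write $\D=\D[d]^M_i$. For all sufficiently large $k$, the sequence
\[ \Ind_{\fS_d\times\fS_d\times\fS_{k-2d}}^{\fS_k}L_d\boxtimes L_d\boxtimes\D(k-2d)\longrightarrow
\Ind_{\fS_d\times\fS_{k-d}}^{\fS_k}L_d\boxtimes\D(k-d)\xrightarrow{\ t_d\ }\D(k)\longrightarrow0 \]
is exact. The first map is the graded difference of the two ways of applying $t_d$.
\end{corollary}

The connectivity hypothesis can be removed. The homology of $\bQ[d](M)$ has an increasing filtration $F_0\subseteq F_1\subseteq\cdots$ by $\fL_d$-submodules, the \emph{Leray filtration}. Informally, $F_p$ consists of classes that use at most $p$ dimensions of the homology of $M$. Call a sequence of symmetric group representations \emph{bounded} if there is an $s$ such that every irreducible constituent $S^\lambda$ has $\lambda_{s+1}\leq s$. By the \emph{intersection pairing} we mean the sum of the maps $H_a(M)\otimes H_{n-a}(M)\to\C$.

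\begin{theorem}\label{general}
For every $M$, every $d\geq2$, and all $p$ and $i$, the $\fL_d$-module $F_p\D[d]^M_i$ has type $\FP$. It is free if the intersection pairing of $M$ is zero, and bounded otherwise.
\end{theorem}

So a single handle changes the nature of the answer. For a planar surface the nonzero rows are free, and their dimensions grow superexponentially. In positive genus they grow at most exponentially (Corollary~\ref{growth}).

Theorems~\ref{main} and~\ref{general} answer parts (a) and (c) of \cite[Question 3.28]{MW}. They do not prove \cite[Conjecture 3.31]{MW} as it is literally stated. That conjecture concerns the underived modules $\W[d]^M_i$ and includes a numerical stable range. We give no explicit range. When $d\geq3$ and the intersection pairing is nonzero, we make no claim about the underived modules.

\subsubsection*{Earlier work}

The closest results are due to Bibby--Gadish \cite{BG} and Ho \cite{Ho}. Bibby--Gadish prove higher order stability for $i$-acyclic spaces, which in our setting are the manifolds with zero intersection pairing. Ho proves freeness under a related vanishing condition. The free case of Theorem~\ref{general} is therefore essentially known. It includes all cases of Theorem~\ref{main} with $n\geq3$ and $d\geq3$, but no surface of positive genus.

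Ho also introduced iterated derived indecomposables to this subject. Without the vanishing condition, his finite generation theorems concern operators from $H^*(M)$ that add one point at a time. Stability for the terms of a filtration appears in \cite{BG}. Wawrykow \cite{Wa} showed that secondary stability is nontrivial for the punctured torus.

\subsubsection*{The proof of stability of all orders}

The proof in \cite{MW} depends on the theorem of Nagpal--Sam--Snowden \cite{NSS} that $\fL_2$ is Noetherian. The analogous statement for general $d$ is \cite[Question 3.41]{MW}, a case of the main open problem about twisted commutative algebras; see \cite{CDS}. We avoid it.

A spectral sequence reduces the problem to an explicit complex of finitely generated free $\fL_d$-modules. We regard $\fL_d$ as the ring of functions on a space of tensors $v$, each of which is a functional on a free Lie superalgebra. In the fibre of the complex at $v$, the leading part of the differential contracts with the product of the intersection pairing and the form $v([x,y])$. If $v$ has large rank, so does this form, and the fibre is exact in a long range. The homology is therefore supported on tensors of bounded rank. An equivariant Nullstellensatz of Snowden \cite{Sn} then lets us show, one degree at a time, that it is bounded and finitely generated. For $d=2$ this is a new proof of secondary stability that does not use \cite{NSS}.

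\subsection{Other results}

\subsubsection*{Pure mapping class groups}

Let $S$ be a compact connected oriented surface of positive genus with nonempty boundary. Let $\Gamma^k$ be its mapping class group with $k$ interior marked points, where the boundary and the marked points are fixed pointwise. The chains on the spaces $B\Gamma^k$ also form an $\fL$-module. Define $\D[d]^\Gamma_i$ from it as above.

\begin{theorem}\label{mcg}
For all $d\geq2$ and all $i$, the $\fL_d$-module $\D[d]^\Gamma_i$ is bounded and of type $\FP$.
\end{theorem}

The FI-modules $H_j(\Gamma^\bullet)$ are free \cite{JR}. So the case $d=2$ is secondary representation stability for their ordinary minimal generators.

\subsubsection*{Nontriviality}

Stability of order $d$ is not a disguised vanishing statement. For a surface of genus $g\geq1$ with one boundary component, we show in Theorem~\ref{nontrivial} that $\D[d]^M_{2g(d-1)}(k)$ is nonzero for infinitely many $k$, for every $d\geq2$.

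\subsubsection*{A finiteness criterion}

Theorem~\ref{criterion} applies to free twisted commutative algebras generated in any degree. It says that a complex of finitely generated free modules has finitely generated homology, provided its fibres are exact in a range that grows with the rank.

\section{Algebraic foundations}

In this section we prove the finiteness criterion, together with the lemma on free Lie superalgebras that we will use to check its hypothesis.

\subsection{Bounded modules}

An \emph{FB-module} $X$ is a sequence of graded $\C[\fS_k]$-modules $X_k$. We call $k$ the \emph{weight}, and we call $X$ \emph{finite} if $\bigoplus_kX_k$ is finite-dimensional. Tensor products are Day convolutions, with the Koszul sign rule. See \cite{SS} for background.

For a finite-dimensional super vector space $E$, put
\[ X(E)=\bigoplus_k X_k\otimes_{\fS_k}E^{\otimes k}. \]
This is an exact symmetric monoidal functor to super vector spaces; the grading of $X$ contributes to the parity. By Berele--Regev \cite{BR}, $S^\lambda(\C^{s|s})\neq0$ if and only if $\lambda_{s+1}\leq s$. Hence $X$ is bounded if and only if, for some $s$, evaluation on $\C^{s|s}$ kills no nonzero subobject of $X$. In that case we call $X$ \emph{$s$-bounded}.

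Finite FB-modules are bounded. Boundedness passes to subquotients and extensions. It also passes to tensor products: if $S^\lambda$ occurs in $S^\mu\otimes S^\nu$, then $S^\lambda(E\oplus E')$ contains $S^\mu(E)\otimes S^\nu(E')$.

Fix a finite FB-module $P$ concentrated in one positive weight and one degree, and put $A=\Sym(P)$. Each $A(E)$ is a finitely generated supercommutative algebra, so it is Noetherian. By the graded Nakayama lemma, an $A$-module $N$ is finitely generated if and only if $\Tor_0^A(\C,N)$ is finite. It has type $\FP$ if and only if every $\Tor_a^A(\C,N)$ is finite. So if two terms of a short exact sequence have type $\FP$, the third does too.

The next lemma is the standard use of boundedness, going back to Snowden; see \cite[Section 9]{SS}.

\begin{lemma}\label{bounded}
A finitely generated bounded $A$-module $N$ has type $\FP$, and all its subquotients are finitely generated and bounded.
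\end{lemma}

\begin{proof}
Suppose $N$ is $s$-bounded. An ascending chain of submodules stabilizes after evaluation on $\C^{s|s}$, so it stabilizes. This gives the claim about subquotients.

The Koszul complex shows that $T=\Tor_a^A(\C,N)$ is a subquotient of $\Sym^a(P[1])\otimes N$. Hence $T$ is $s'$-bounded for some $s'$. For $E=\C^{s'|s'}$, the space $T(E)=\Tor_a^{A(E)}(\C,N(E))$ is finite-dimensional. Therefore $T$ is finite.
\end{proof}

\subsection{Supports and a finiteness criterion}

A \emph{point} of $A(E)$ is an even linear functional $v$ on $P(E)$. It extends to an algebra map $A(E)\to\C$, which defines a module $\C_v$. The kernels of these maps are the maximal ideals of $A(E)$.

\begin{definition}
A point $v$ has \emph{rank at most $s$} if it factors through $P(E)\to P(E')$ for some quotient super vector space $E'$ of total dimension at most $s$.
\end{definition}

We use the following theorem.

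\begin{theorem}[Snowden {\cite[Section 3]{Sn}}]\label{snowden}
Let $B$ be a commutative algebra in ungraded FB-modules, and let $G\subseteq B$ be a finite subobject. Suppose that every element of $G(E)$ is nilpotent in $B(E)$, for every finite-dimensional super vector space $E$. Then $G^c=0$ for some $c$.
\end{theorem}

The theorem is stated in \cite{Sn} for $\mathbb Q$-algebras. To obtain the version above, apply it to a rational form of $G$.

\begin{proposition}\label{support}
Let $N$ be a finitely generated $A$-module. Suppose there is an $s$ such that, for every $E$, every point in the support of $N(E)$ has rank at most $s$. Then $N$ is bounded.
\end{proposition}

\begin{proof}
Let $I$ be the largest subobject of $A$ with $I(\C^{s|s})=0$. It is an ideal, and $A/I$ is bounded. By Lemma~\ref{bounded}, $I$ is generated by a finite graded subobject $G$. Let $N_0$ be a finite subobject generating $N$, and let $J$ be the annihilator of $N$.

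We first show that every $f\in I(E)$ has a power in $J(E)$. Let $E''=\C^m$, where $m$ is at least the largest weight of $N_0$. Consider the map
\[ A(E)\longrightarrow\operatorname{Hom}\big(N_0(E''),\,N(E\oplus E'')\big) \]
given by multiplication. It is the evaluation on $E$ of a map of FB-modules. The multilinear weight spaces of $N_0(E'')$ recover $N_0$, so that map has kernel $J$. By exactness of evaluation, any element of $A(E)$ that annihilates $N(E\oplus E'')$ lies in $J(E)$.

Now $I(E')=0$ whenever $\dim E'\leq s$. So $f$ vanishes at every point of $A(E\oplus E'')$ of rank at most $s$, and hence on the support of $N(E\oplus E'')$. By the ordinary Nullstellensatz, a power of $f$ annihilates this module and so lies in $J(E)$.

Write $G=G^{\mathrm{ev}}\oplus G^{\mathrm{odd}}$ according to the parity of the degree, and let $G'=G^{\mathrm{ev}}+G^{\mathrm{odd}}G^{\mathrm{odd}}$. Apply Theorem~\ref{snowden} to the image of $G'$ in the even-degree part of $A/J$. We get $(G')^c\subseteq J$ for some $c$, and therefore $I^{2c}N=0$. Each $I^aN/I^{a+1}N$ is a quotient of $(A/I)\otimes G^{\otimes a}\otimes N_0$, which is bounded. Hence $N$ is bounded.
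\end{proof}

In the next theorem, the differentials may shift the internal grading.

\begin{theorem}\label{criterion}
Let $\cdots\to K_1\to K_0\to0$ be a complex of finitely generated free $A$-modules. Suppose that for each $m$ there is an $s_m$ with the following property: for every $E$ and every point $v$ of rank greater than $s_m$, the complex $K(E)\otimes_{A(E)}\C_v$ is exact in degrees at most $m$. Then every $H_m(K)$ is finitely generated and bounded.
\end{theorem}

\begin{proof}
Let $v$ have rank greater than $s_m$. By Nakayama's lemma, applied successively in degrees $0,1,\dots,m$, the localization of $K(E)$ at $v$ is split exact in those degrees. So the support of $H_m(K)(E)$ consists of points of rank at most $s_m$.

Let $Z_m$ and $B_m$ be the cycles and boundaries. We show by induction that $Z_m$ has type $\FP$, starting with $Z_0=K_0$. If $Z_m$ has type $\FP$, then $H_m(K)$ is finitely generated. It is bounded by Proposition~\ref{support}, and so it has type $\FP$ by Lemma~\ref{bounded}. The exact sequences
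\[ 0\to B_m\to Z_m\to H_m(K)\to0,\qquad 0\to Z_{m+1}\to K_{m+1}\to B_m\to0 \]
show in turn that $B_m$ and $Z_{m+1}$ have type $\FP$.
\end{proof}

\subsection{Functionals on free Lie superalgebras}

Let $\ff(W)=\bigoplus_{r\geq1}\ff_r(W)$ be the free Lie superalgebra on a finite-dimensional super vector space $W$. The proof below adapts the familiar fact that a finite-dimensional coadjoint orbit of a unipotent group spans a finite-dimensional space.

\begin{lemma}\label{lie}
Let $d\geq2$. Let $v$ be an even or odd functional on $\ff_d(W)$, extended by zero to $\ff(W)$. Suppose that the bilinear form $b_v(x,y)=v([x,y])$ has rank at most $c$. Then $v$ factors through $\ff_d(W/W_0)$ for a super subspace $W_0$ of codimension at most $\binom{c+d}{d}^2$.
\end{lemma}

\begin{proof}
Let $\ff(W)$ act on its dual by the coadjoint action. The stabilizer of $v$ is the radical of $b_v$, so it is a graded subalgebra of codimension at most $c$. Let $N$ be the submodule generated by $v$. By the Poincar\'e--Birkhoff--Witt theorem, $N$ is spanned by the results of applying to $v$ ordered monomials in a homogeneous basis of a complement to the stabilizer. Monomials of length at least $d$ kill $v$. Hence $\dim N\leq\binom{c+d}{d}$.

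Let $W_0$ be the kernel of $W\to\operatorname{End}(N)$. It has codimension at most $(\dim N)^2$. For homogeneous $w_1,\dots,w_d\in W$,
\[ v\big([w_1,[w_2,\dots,[w_{d-1},w_d]\dots]]\big)=\pm\,(w_{d-1}\cdots w_1v)(w_d). \]
This vanishes if $w_l\in W_0$ for some $l<d$. By antisymmetry of the innermost bracket, it also vanishes if $w_d\in W_0$. Such brackets span the kernel of $\ff_d(W)\to\ff_d(W/W_0)$.
\end{proof}

\section{Configuration spaces}

We first construct $\bQ[d](M)$ and a spectral sequence converging to its homology. We then compute the fibres of the first differential and deduce the theorems of the introduction.

\subsection{Stabilization maps on chains}\label{secStab}

Let $\bC(M)$ be the complex of FB-modules with $\bC(M)_k=C_*(F_k(M))$. This makes sense for any oriented $n$-manifold. It defines a symmetric monoidal functor from oriented $n$-manifolds and open embeddings to the derived $\infty$-category of FB-modules. Juxtaposition in the first coordinate makes $\bR=\bC(\R^n)$ an associative algebra. A collar of a disk in the boundary of $M$ makes $\bC(M)$ an $\bR$-module. On homology, this action gives the maps $t_d$.

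Let $\ff$ be the free graded Lie algebra in FB-modules on one generator of weight $1$ and degree $n-1$. For a differential graded Lie algebra $\mathfrak g$, write $\mathrm{CE}(\mathfrak g)$ for its Chevalley--Eilenberg chain complex, whose underlying object is $\Sym(\mathfrak g[1])$. Let $\Omega_c(M)$ denote the compactly supported complex differential forms, placed in nonpositive homological degrees.

\begin{theorem}[Knudsen \cite{Kn}]\label{knudsen}
There is an equivalence of symmetric monoidal functors
\[ \bC(M)\simeq\mathrm{CE}\big(\Omega_c(M)\otimes\ff\big). \]
\end{theorem}

This is \cite[Theorems A and B]{Kn}, applied to the free disk algebra on one generator, whose factorization homology is $\bC(M)$ \cite[Proposition 5.5]{AF}. For the model by differential forms in characteristic zero, see \cite[Section 1.4]{Kn} and \cite{CG}. Taking $M=\R^n$ identifies $L=\bigoplus_rL_r$ with $\ff[1-n]$.

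\begin{lemma}\label{formal}
There is an equivalence of associative algebras $\bR\simeq\fL$ that induces the identity on homology.
\end{lemma}

\begin{proof}
Choose a compactly supported top form $\nu$ on $\R^{n-1}$ with integral $1$. For an open set $I\subseteq\R$, the subalgebra $(\Omega_c(I)\wedge\nu)\otimes\ff$ of $\Omega_c(I\times\R^{n-1})\otimes\ff$ is abelian, and its inclusion is a quasi-isomorphism. So its Chevalley--Eilenberg complex is a free commutative algebra. Integration maps this complex to $\Sym(L)$, by a quasi-isomorphism when $I$ is an interval. These maps are compatible with inclusions of disjoint intervals, so they give an equivalence of associative algebras. Composing with an automorphism of $\fL$ makes it the identity on homology.
\end{proof}

\begin{definition}
Fix an equivalence as in Lemma~\ref{formal}, and use it to regard $\bR$-modules as differential graded $\fL$-modules. Define
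\[ \bQ[d](M)=\C\Lotimes_{\fL_{<d}}\bC(M)\simeq\big(\fL/(L_1,\dots,L_{d-1})\big)\Lotimes_{\fL}\bC(M). \]
\end{definition}

As usual for iterated cones, the result may depend on the choice made. Everything below holds for every choice.

\subsection{The Leray filtration}

In weight $k$, let $\Fil^q\bC(M)$ be the subcomplex of the Chevalley--Eilenberg model spanned by products of at most $k-q/(n-1)$ factors. This decreasing filtration is finite in each weight. It is natural in $M$ and compatible with disjoint unions. It gives a spectral sequence with $E^2_{p,q}=H_{p+q}(\gr^q)$ and differentials $d^r\colon E^r_{p,q}\to E^r_{p-r,q+r-1}$. By Poincar\'e duality,
\[ E^2=\Sym\big(H_*(M)\otimes L\big), \]
where $H_a(M)\otimes L_r$ lies in bidegree $(p,q)=(a,(n-1)(r-1))$.

Since $q$ is always a multiple of $n-1$, the first possible differential is $d^n$. It is the Chevalley--Eilenberg differential, the sum over all pairs of factors of the replacement
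\begin{equation}\label{diff}
(\alpha\otimes x)(\beta\otimes y)\longmapsto\pm(\alpha\cap\beta)\otimes[x,y].
\end{equation}
Here $\cap$ is the intersection product. This is the homological form of the spectral sequence studied by Totaro \cite{To} and Getzler \cite{Ge}. Factors in $H_0(M)\otimes L$ do not take part in \eqref{diff}, because $H_n(M)=0$.

For $M=\R^n$, the homology of $\gr^q$ is concentrated in degree $q$. The filtration of $\bR$ is therefore its Whitehead tower $\tau_{\geq q}\bR$. The Whitehead tower is functorial and monoidal, so our equivalence $\bR\simeq\fL$ is an equivalence of filtered algebras, where $\fL$ is filtered by degree. Thus $\bC(M)$ is a filtered $\fL$-module, and $\bQ[d](M)$ inherits a filtration that is finite in each weight. Define $F_pH_j(\bQ[d](M))$ to be the image of $H_j(\Fil^{j-p}\bQ[d](M))$.

From now on we fix $d\geq2$ and index by $p$ and the row $i$. Multiplication by $L_d$ preserves both. Put
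\[ U=\bigoplus_{a\geq1,\ r\geq1}H_a(M)\otimes L_r\ \oplus\ \bigoplus_{r>d}H_0(M)\otimes L_r. \]
The summand $H_a(M)\otimes L_r$ has
\begin{equation}\label{row}
p=a,\qquad i=da+(n-1)(r-d).
\end{equation}

\begin{proposition}\label{ss}
There is a spectral sequence of $\fL_d$-modules with
\[ E^\infty_{p,i}=F_p\D[d]^M_i/F_{p-1}\D[d]^M_i,\qquad d^r\colon E^r_{p,i}\to E^r_{p-r,i-d}, \]
and
\[ E^2=E^n=K:=\fL_d\otimes\Sym(U). \]
The differential $d^n$ is given by \eqref{diff}, with terms involving $H_0(M)\otimes L_r$ for $r<d$ set to zero. Each $K_{p,i}$ is a finitely generated free $\fL_d$-module, and it vanishes for $p<0$.
\end{proposition}

\begin{proof}
We have $\gr\bQ[d](M)\simeq\C\Lotimes_{\fL_{<d}}\gr\bC(M)$. The homology of $\gr\bC(M)$ is free over $\fL=\Sym(H_0(M)\otimes L)$. So the $E^2$-page for $\bQ[d](M)$ is the quotient of that for $\bC(M)$ by the ideal generated by $H_0(M)\otimes L_r$ for $r<d$. This quotient is $K$. The filtered map $\bC(M)\to\bQ[d](M)$ is surjective on $E^2$, so it determines $d^n$. Every differential preserves weight and lowers degree by one, and hence lowers the row by $d$.

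Now consider a monomial in $\Sym(U)$ with given $p$ and $i$. It has at most $p$ factors with $a\geq1$, and each of them has $r-d\geq1-d$. Its other factors have $r-d\geq1$. By \eqref{row}, the sum of $r-d$ over all factors is $(i-dp)/(n-1)$. This bounds the number of factors and their weights, so $\Sym(U)_{p,i}$ is finite.
\end{proof}

\subsection{Fibres of the first differential}

The complex $(K,d^n)$ is a direct sum of \emph{strands}
\[ \cdots\to K_{p+n,i+d}\to K_{p,i}\to K_{p-n,i-d}\to\cdots, \]
each of which is a bounded below complex of finitely generated free $\fL_d$-modules.

Let $E$ be a super vector space and let $v$ be a point of $\fL_d(E)$. The space $\ff(E)$ is the free Lie superalgebra on $E$, up to a parity shift of $E$, and $v$ is an even or odd functional on its weight $d$ part. The fibre of $K(E)$ at $v$ is $\Sym(U(E))$. Its differential is a sum $\partial_v+\partial'$.
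\begin{itemize}
\item The operator $\partial'$ collects the terms of \eqref{diff} that land in $U$. It lowers the number of factors by one.
\item The operator $\partial_v$ collects the terms that land in $H_0(M)\otimes L_d$. It lowers the number of factors by two, by contracting with the form
\[ \omega_v(\alpha\otimes x,\beta\otimes y)=\pm\langle\alpha,\beta\rangle\,v([x,y]), \]
where $\langle\ ,\ \rangle$ is the intersection pairing.
\end{itemize}

Since $\partial_v$ is odd, $\omega_v$ pairs the even part of $U(E)$ with the odd part. It involves only the finite-dimensional summands with $a\geq1$ and $r<d$, and it is homogeneous in $p$ and $i$. Let $2t$ be its rank and $U_0$ its radical. Choose a homogeneous complement to $U_0$, with dual homogeneous bases $u_1,\dots,u_t$ of its even part and $\eta_1,\dots,\eta_t$ of its odd part.

\begin{lemma}\label{fibre}
There is a spectral sequence converging to the homology of the fibre at $v$, whose first page is $\eta_1\cdots\eta_t\cdot\Sym(U_0)$. In particular, the fibre is exact at every term with $p<t$.
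\end{lemma}

\begin{proof}
On a strand, filter by the number of factors minus $2p/n$. This quantity is preserved by $\partial_v$ and raised by $\partial'$. The filtration is finite on each term, so it gives a convergent spectral sequence starting from the homology of $\partial_v$.

Up to normalization, $\partial_v=\sum_l\partial^2/\partial u_l\,\partial\eta_l$. The operator $\partial^2/\partial u\,\partial\eta$ on $\C[u]\otimes\bigwedge[\eta]$ sends $u^m\eta$ to $mu^{m-1}$, so its homology is spanned by $\eta$. The K\"unneth formula gives the stated first page. Each $\eta_l$ has $p\geq1$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{exact}
Suppose that the intersection pairing of $M$ is nonzero. If $v$ has rank greater than $\binom{2p+d}{d}^2$, then the fibre of $K(E)$ at $v$ is exact at every term $K_{p',i}$ with $p'\leq p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lie}, the form $b_v$ has rank greater than $2p$. Choose homogeneous $\alpha,\beta\in H_*(M)$ with $\langle\alpha,\beta\rangle=1$. Both have positive degree. The restriction of $\omega_v$ to $(\alpha\otimes L(E))\times(\beta\otimes L(E))$ has the same matrix as $b_v$, up to multiplying rows and columns by signs. Hence $2t>2p$, and Lemma~\ref{fibre} applies.
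\end{proof}

\subsection{Proof of stability of all orders}

The case of zero intersection pairing rests on a known degeneration result \cite{Ar,Pe,BG}. We include the short proof.

\begin{lemma}\label{degenerate}
If the intersection pairing of $M$ is zero, the spectral sequences for $\bC(M)$ and $\bQ[d](M)$ degenerate at $E^2$.
\end{lemma}

\begin{proof}
The hypothesis says that the diagonal class in $H^n(M\times M)$ vanishes. The space $F_{k+1}(M)$ is the complement in $F_k(M)\times M$ of $k$ disjoint closed copies of $F_k(M)$, the graphs of the coordinate projections. The Gysin map of each graph is pullback from $F_k(M)$, followed by multiplication by a pullback of the diagonal class. So it is zero. Writing $b=\dim H_*(M)$, we obtain
\[ \dim H_*(F_{k+1}(M))=(b+k)\dim H_*(F_k(M)). \]
Since $\dim L_r=(r-1)!$, the weight $k$ part of $\Sym(H_*(M)\otimes L)$ has dimension
\[ \sum_{\sigma\in\fS_k}b^{\#\text{cycles}(\sigma)}=b(b+1)\cdots(b+k-1). \]
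The two dimensions agree, so the spectral sequence for $\bC(M)$ degenerates. Its $E^2$-page surjects onto that for $\bQ[d](M)$, so the latter spectral sequence degenerates too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The module $F_p\D[d]^M_i$ has a finite filtration with quotients $E^\infty_{p',i}$ for $0\leq p'\leq p$. If the intersection pairing is zero, these quotients are finitely generated and free by Proposition~\ref{ss} and Lemma~\ref{degenerate}. Hence so is $F_p\D[d]^M_i$.

Suppose that the pairing is nonzero. By Proposition~\ref{exact}, each strand of $K$ satisfies the hypothesis of Theorem~\ref{criterion}. So each $E^{n+1}_{p',i}$ is finitely generated and bounded. By Lemma~\ref{bounded}, the same is true of its subquotient $E^\infty_{p',i}$. Therefore $F_p\D[d]^M_i$ is finitely generated and bounded, and Lemma~\ref{bounded} shows that it has type $\FP$.
\end{proof}

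\begin{proof}[Proof of Theorem~\ref{main}]
If $a\geq1$ and $H_a(M)\neq0$, then $da>(n-1)(d-1)$ by hypothesis. By \eqref{row}, every summand of $U$ now lies in a positive row. So $K$ vanishes in negative rows. A monomial of $\Sym(U)$ in row $i$ has at most $i$ factors, and hence has $p\leq(n-1)i$. Thus $\D[d]^M_i=F_{(n-1)i}\D[d]^M_i$, and Theorem~\ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{central} and Theorem~\ref{decat}]
The sequence in the corollary is the end of the Koszul complex, with $\Sym^2(L_d[1])$ replaced by the tensor square that surjects onto it. It is exact in any weight where $\Tor_0^{\fL_d}(\C,\D)$ and $\Tor_1^{\fL_d}(\C,\D)$ vanish. Both are finite by Theorem~\ref{main}.

For Theorem~\ref{decat}, let $i(k)$ be the largest integer $i\leq k$ such that no row $i'\leq i$ has a minimal generator of weight $k$ or more. It exists because negative rows vanish. It tends to infinity by Theorem~\ref{main}. Take $r(k)=i(k)/d$.
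\end{proof}

\subsection{Pure mapping class groups}

Let $M$ be the interior of $S$, and let $G$ be the group of diffeomorphisms of $S$ that fix a collar of the boundary. The components of $G$ are contractible \cite{ES}, so $BG\simeq B\Gamma^0$. The homotopy orbit space $F_k(M)_{hG}$ is a model for $B\Gamma^k$. Stabilization takes place in the collar, so $G$ acts on $\bC(M)$ by automorphisms of $\bR$-modules. This makes the chains $\bC(M)_{hG}$ on the spaces $B\Gamma^k$ into an $\fL$-module.

\begin{proof}[Proof of Theorem~\ref{mcg}]
Derived tensor products commute with homotopy orbits, so
\[ \C\Lotimes_{\fL_{<d}}\big(\bC(M)_{hG}\big)\simeq\bQ[d](M)_{hG}. \]
The homotopy orbit spectral sequence is a spectral sequence of $\fL_d$-modules. It gives $\D[d]^\Gamma_i$ a filtration whose quotients are subquotients of
\[ H_a\big(\Gamma^0;\D[d]^M_{i-da}\big),\qquad 0\leq a\leq i/d. \]
The group $\Gamma^0$ has a classifying space with finitely many cells in each dimension \cite{Ha}. So each displayed module is a subquotient of a finite direct sum of copies of $\D[d]^M_{i-da}$.

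Since $S$ has positive genus, its intersection pairing is nonzero. By Theorems~\ref{main} and~\ref{general}, the modules $\D[d]^M_{i-da}$ are finitely generated and bounded. Lemma~\ref{bounded} completes the proof.
\end{proof}

\subsection{Calculations and questions}

\subsubsection*{Growth}

\begin{corollary}\label{growth}
Let $M$ be a surface of positive genus, and let $\D$ be $\D[d]^M_i$ or $\D[d]^\Gamma_i$. The number of irreducible constituents of $\D(k)$, counted with multiplicity, grows at most polynomially in $k$. The dimension of $\D(k)$ grows at most exponentially.
\end{corollary}

\begin{proof}
The module $\D$ is finitely generated and $s$-bounded for some $s$. Put $E=\C^{s|s}$. Every constituent of $\D(k)$ contributes to the weight $k$ part of $\D(E)$. That part has polynomial growth, because $\D(E)$ is a finitely generated $\fL_d(E)$-module. Every constituent also occurs in $E^{\otimes k}$, so it has dimension at most $(2s)^k$.
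\end{proof}

\subsubsection*{A nontrivial row of every order}

For $d=2$ and $g=1$, the following result is due to Wawrykow \cite{Wa}.

\begin{theorem}\label{nontrivial}
Let $M$ be the interior of a surface of genus $g\geq1$ with one boundary component. Let $d\geq2$ and $i_0=2g(d-1)$. Then $\D[d]^M_{i_0}(k)\neq0$ for infinitely many $k$.
\end{theorem}

\begin{proof}
Choose $E$ so that $\ff(E)$ is free on an even element $x$ and an odd element $y$. Its part of $y$-degree $0$ is spanned by $x$. Its part of $y$-degree $1$ has basis $y_l=(\operatorname{ad}x)^ly$ for $l\geq0$. Let $v$ take the value $1$ on $y_{d-1}$ and vanish in all other multidegrees. Since $L=\ff[-1]$, this is an even functional on $L_d(E)$. It is fixed by the torus $\mathbb T=\C^\times$ acting by $x\mapsto zx$ and $y\mapsto z^{1-d}y$.

\emph{The fibre at $v$.} By \eqref{row}, $H_1(M)\otimes L_r$ lies in row $r$, and $H_0(M)\otimes L_r$ lies in row $r-d$. The form $\omega_v$ pairs $H_1(M)\otimes x$ perfectly with $H_1(M)\otimes y_{d-2}$. The other multihomogeneous generators span its radical $U_0$; they all involve $y$ and lie in positive rows. The product $\eta$ of a basis of $H_1(M)\otimes y_{d-2}$ has $(p,i)=(2g,i_0)$.

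Let $\mathcal H_{p,i}$ be the homology of the fibre. By Lemma~\ref{fibre}, it is a $\mathbb T$-equivariant subquotient of $\eta\cdot\Sym(U_0)$. We claim:
\begin{enumerate}
\item[(a)] $\mathcal H_{p,i}=0$ if $i<i_0$, or if $i=i_0$ and $p\neq2g$.
\item[(b)] If $p\geq2g+2$, the $\mathbb T$-character of $\eta$ does not occur in the $(p,i_0+d)$ part of $\eta\cdot\Sym(U_0)$.
\end{enumerate}
Part (a) is immediate. For (b), take a $\mathbb T$-invariant monomial of $\Sym(U_0)$ in row $d$, and let $m$ be its number of factors in $H_0(M)\otimes L$. It has weight $(m+1)d$, so invariance forces its $y$-degree to be $m+1$. Every factor involves $y$, so at most one lies in $H_1(M)\otimes L$. This proves (b).

By (a) and (b), the class $\eta$ survives in the spectral sequence of Lemma~\ref{fibre}. Thus $\mathcal H_{2g,i_0}=\C\eta$.

\emph{The higher differentials.} Evaluate the spectral sequence of Proposition~\ref{ss} on $E$ and localize it at $v$. By (a) and Nakayama's lemma, $E^3$ vanishes in rows below $i_0$, and in row $i_0$ away from $p=2g$.

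At $(2g,i_0)$, and at $(p,i_0+d)$ for $p\geq2g+3$, the strand is split exact at all lower terms. So at these positions the fibre of $E^3$ is $\mathcal H$. No differential $d^r$ with $r\geq3$ leaves $(2g,i_0)$. The one arriving there has as its source a quotient of $E^3_{2g+r,i_0+d}$, because all earlier differentials from that position have zero target. By (b) and $\mathbb T$-equivariance, it induces the zero map on fibres. Hence $E^\infty_{2g,i_0}(E)$ has fibre $\C\eta$ at $v$.

A finite $\fL_d$-module is annihilated by a power of the augmentation ideal, so its fibre at $v\neq0$ is zero. Therefore $\D[d]^M_{i_0}$ is not finite.
\end{proof}

\subsubsection*{Stable ranges and coefficients}

Our argument relies on the ascending chain condition in the rings $\fL_d(E)$, and we have not extracted a stable range from it.

\begin{question}
For a fixed surface and fixed $d$, is the generation degree of $\D[d]^M_i$ bounded by a polynomial in $i$?
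\end{question}

Characteristic zero is used in Lemma~\ref{formal} and throughout Section~2. Orientability is used to make the $E^2$-page free over $\fL$.

\begin{question}
Does Theorem~\ref{main} hold for nonorientable surfaces? Does it have an analogue over fields of positive characteristic?
\end{question}

\end{document}
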